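# Coexisting superfluid gap and pseudogap in a trapped Fermi gas beyond the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shell structure of a trapped Fermi gas below $T_{\rm c}$ without applying the local density approximation (LDA) to the pairs. Within a self-consistent $T$-matrix theory, we solve exactly the nonlocal equations for condensed and noncondensed pairs near the edge of the superfluid core, for any strength of pairing fluctuations. The solution is unique and is generated by one Fredholm determinant. The superfluid gap is nonzero everywhere and all profiles are analytic, so that two known artifacts of LDA are absent. The core is still surrounded by a region in which the pseudogap dominates. In the BCS regime, we also derive the local density of states. When atoms cross the edge ballistically, its zero-energy value is a universal function of position, equal to 0.40 of the normal value at the LDA edge. In a range of cloud sizes that we specify, the pseudogap shell is parametrically wider than in LDA, although it had been expected to be narrower.

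## I. Introduction

An ultracold Fermi gas allows pairing fluctuations to be tuned through the BCS-BEC crossover, and a pseudogap has been observed at unitarity [1]. In a harmonic trap, condensed and noncondensed pairs have different spatial distributions. The single-particle spectrum therefore changes its character from place to place.

Watanabe, Tsuchiya, and Ohashi [2] studied this problem numerically by combining a $T$-matrix theory with LDA. Below $T_{\rm c}$, they found a core with a BCS-type local density of states (LDOS), surrounded by a pseudogap shell. The shell lies around the radius $r_0$ at which the LDA order parameter vanishes. This is just where LDA fails, because the pair correlation length diverges there. They identified the vanishing order parameter for $r>r_0$ and a cusp in the density as artifacts. They expected that the shell would survive in a better theory, with a reduced width.

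Other approaches treat either the fluctuations or the inhomogeneity more accurately. The theory of Chen, Levin, and co-workers feeds the pseudogap back into the gap equation [3,4], but it has been applied to traps within LDA [5]. Ginzburg-Landau, Hartree-Fock-Bogoliubov, and gradient-expansion studies go beyond LDA at the mean-field level [6–8]. Pisani, Piselli, and Strinati combine a differential gap equation with fluctuations evaluated locally [9]. Lattice models have been simulated directly [10], and trap-size scaling fixes the exponents of the critical layer [11]. We know of no analytic solution at $r_0$ in which both the condensate and the fluctuations are nonlocal and self-consistent.

In this paper, we obtain such a solution. We use inverse scattering for a linear potential [12] and an identity for Airy-kernel determinants due to Amir, Corwin, and Quastel [13], developed further in Refs. [14,15]. Inverse scattering was applied to a different self-consistent problem, the large-$n$ O($n$) model with a free surface, by Rutkevich and Diehl [16]. The new step here is that self-consistency becomes a *linear first-order equation* for the spectral density of the pairs.

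Section II sets up the nonlocal theory, and Sec. III gives its solution. Section IV treats the LDOS and the width of the shell in the BCS regime. Section V concerns the density profile and the local pressure. Proofs are collected in the Appendices. Our units are $\hbar=k_{\rm B}=1$.

## II. Formulation

We take a balanced two-component gas of $N$ atoms with mass $m$, scattering length $a_s$, and local chemical potential $\mu(r)=\mu-m\omega_{\rm tr}^2r^2/2$. We use the $T$-matrix theory of Refs. [3–5] in its pseudogap approximation. Unlike that of Ref. [2], it includes the effect of fluctuations on the gap equation. The atoms have the energy $E_{\bf p}=\{[\varepsilon_{\bf p}-\mu(r)]^2+\Delta^2\}^{1/2}$, where $\varepsilon_{\bf p}=p^2/2m$ and

$$\Delta^2=\Delta_{\rm sc}^2+\Delta_{\rm pg}^2. \tag{1}$$

Here $\Delta_{\rm sc}$ is the superfluid order parameter and $\Delta_{\rm pg}$ is the pseudogap. The particle-particle scattering matrix is expanded as

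$$-\Gamma^{-1}({\bf k},i\nu_n)=Z\Big[\frac{k^2}{2M}+W-i\nu_n\Big],\qquad
ZW=-\frac{m}{4\pi a_s}-\sum_{\bf p}\Big[\frac{\tanh(E_{\bf p}/2T)}{2E_{\bf p}}-\frac1{2\varepsilon_{\bf p}}\Big]. \tag{2}$$

The coefficient $Z$ and the pair mass $M$ are smooth functions of $\mu(r)$ and $\Delta^2$, whose explicit forms we do not need. In LDA, the pair density $n_{\rm p}=Z\Delta^2$ obeys

$$n_{\rm p}=\Phi^2+\sum_{\bf k}n_{\rm B}\Big(\frac{k^2}{2M}+W\Big),\qquad W\Phi=0,\qquad W\ge0, \tag{3}$$

where $\Phi^2=Z\Delta_{\rm sc}^2$ and $n_{\rm B}$ is the Bose function.

Equation (3) requires the correlation length $(2MW)^{-1/2}$ to be short compared with the scale on which $W$ varies. To remove this requirement, we retain the pair kinetic energy as an operator:

$$h=-\frac{\nabla^2}{2M}+W({\bf r})\ge0,\qquad h\Phi=0,\qquad n_{\rm p}=\Phi^2+\langle{\bf r}|n_{\rm B}(h)|{\bf r}\rangle. \tag{4}$$

The expansion (2) only requires slow variation on the scale of the pair size.

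In a large cloud, Eqs. (3) and (4) differ appreciably only in a thin layer around $r_0$, which may be regarded as planar. Let $z=r-r_0$ and $n_{\rm c}=\zeta(3/2)(MT/2\pi)^{3/2}$. We view $W$ as a function of $\mu(r)$ and $n_{\rm p}-n_{\rm c}$, and expand it to first order:

$$W=Fz+u\,(n_{\rm p}-n_{\rm c}). \tag{5}$$

We assume $F>0$ and $u>0$, which means that the trap pushes pairs inward and that pairs repel each other. To this order, the slow variation of $M$ cancels in $n_{\rm p}-n_{\rm c}$, so $M$ can be fixed at its value at $r_0$.

We introduce

$$\ell=(2MF)^{-1/3},\qquad E_\ell=F\ell,\qquad \beta=\frac{E_\ell}{T},\qquad g=\frac{uM^2T\ell}{2\pi}. \tag{6}$$

We also write $x=x_0+z/\ell$ with $x_0=-un_{\rm c}/E_\ell$, together with $W=E_\ell V$ and $u\Phi^2=2E_\ell\phi^2$. After integration over the momentum parallel to the layer, Eqs. (4) and (5) become

$$H=-\frac{d^2}{dx^2}+V(x)\ge0,\qquad H\phi=0,\qquad V=x+2\phi^2+2n_{\rm pg}, \tag{7}$$

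$$n_{\rm pg}(x)=\langle x|f(H)|x\rangle,\qquad f(E)=-g\ln(1-e^{-\beta E}). \tag{8}$$

Apart from the smooth variation of $Z$ and $n_{\rm c}$, the quantities $\phi^2$ and $n_{\rm pg}$ are $\Delta_{\rm sc}^2$ and $\Delta_{\rm pg}^2$ in units of $2E_\ell/uZ$. The interaction strength enters Eqs. (7) and (8) only through $g$ and $\beta$.

The LDA solution has $V_{\rm L}=0$ and $\phi^2=(x_0-x)/2$ for $x<x_0$. For $x>x_0$, it has $\phi=0$ and

$$V_{\rm L}=x+2n_{\rm L}(V_{\rm L}),\qquad n_{\rm L}(V)=\frac{g\,{\rm Li}_{3/2}(e^{-\beta V})}{\sqrt{4\pi\beta}}. \tag{9}$$

For $\beta V_{\rm L}\ll1$, this reads $V_{\rm L}+2g\sqrt{V_{\rm L}}=x-x_0$. LDA fails where $V_{\rm L}'\gtrsim V_{\rm L}^{3/2}$, which gives the layer thickness $d\sim\ell\max(1,\sqrt g)$.

At fixed coupling and $T/T_{\rm F}$, one has $g\propto N^{1/9}$. The feedback of fluctuations therefore cannot be treated perturbatively in a sufficiently large cloud.

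## III. Superfluid gap and pseudogap at the edge of the core

We first state the main result. With $\Theta$ the step function, define

$$w(E)=\Theta(E)\exp\Big[-\int_E^\infty f(E')dE'\Big]=\Theta(E)\exp\Big[-\frac g\beta\,{\rm Li}_2(e^{-\beta E})\Big], \tag{10}$$

$$\Omega(x,y)=\int_{-\infty}^\infty[1-w(E)]A_E(x)A_E(y)\,dE,\qquad D(x)=\det(1-\Omega_x). \tag{11}$$

Here $A_E(x)={\rm Ai}(x-E)$, and $\Omega_x$ is the operator with kernel $\Omega$ on $L^2(x,\infty)$. Define $K$ and $\psi_E$ by the linear equations

$$K(x,y)=\Omega(x,y)+\int_x^\infty K(x,s)\Omega(s,y)\,ds,\qquad
\psi_E(x)=A_E(x)+\int_x^\infty K(x,y)A_E(y)\,dy. \tag{12}$$

*For every $g\ge0$ and $\beta>0$, Eqs. (7) and (8) have exactly one solution, up to the sign of $\phi$, for which $V-x$ decays at least exponentially as $x\to+\infty$. It is*

$$V=x-2\frac{d^2\ln D}{dx^2},\qquad \phi=e^{-\pi^2g/12\beta}\,\psi_0,\qquad n_{\rm pg}=\int_0^\infty f(E)\,w(E)\,\psi_E^2\,dE. \tag{13}$$

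Existence is proved in Appendix A and uniqueness in Appendix B. No boundary condition has to be imposed inside the core.

The problem is solvable because $w$ plays two roles. The functions $\psi_E$ solve $H\psi_E=E\psi_E$, and the potential satisfies the identity of Refs. [13–15],

$$V(x)=x+2\int\psi_E(x)^2\,dw(E). \tag{14}$$

At the same time, $w$ is the spectral density of $H$. For a function $\mathcal F$,

$$\langle x|\mathcal F(H)|y\rangle=\int\mathcal F(E)\,\psi_E(x)\psi_E(y)\,w(E)\,dE. \tag{15}$$

Comparison with Eqs. (7) and (8) shows that self-consistency amounts to $dw/dE=fw$ for $E>0$. Stability requires $w=0$ for $E<0$. The resulting jump of $w$ at $E=0$ supplies the condensate term in Eq. (14). Equation (15) also gives the full nonlocal pair propagator, on taking $\mathcal F=(E_\ell E+k_\parallel^2/2M-i\nu_n)^{-1}$.

For $g=0$, $D$ is the Tracy-Widom distribution $F_{\rm GUE}$ [17]. Then $\phi$ is the Hastings-McLeod solution $q$ of $q''=xq+2q^3$ [18], which also describes the edge of a Bose condensate at $T=0$ [19]. Equation (13) extends this profile to an interacting cloud of noncondensed pairs.

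The following properties hold for all $g>0$ and $\beta>0$ (Appendices A and C).

1. The functions $\phi$ and $n_{\rm pg}$ are strictly positive and real analytic. The two gaps coexist at every point, and nothing singular happens at $r_0$.

2. The pseudogap dominates on the outer side. As $x\to+\infty$,
$$\phi\simeq e^{-\pi^2g/12\beta}{\rm Ai}(x),\qquad n_{\rm pg}\simeq\frac{g\,e^{\beta^3/12-\beta x}}{\sqrt{4\pi\beta}}, \tag{16}$$
so that $\Delta_{\rm sc}/\Delta_{\rm pg}$ vanishes faster than exponentially.

3. The superfluid gap dominates on the inner side. As $x\to-\infty$,
$$\int_x^\infty\phi^2dy=\frac{x^2}4+O(|x|),\qquad\int_x^\infty n_{\rm pg}\,dy=O(|x|). \tag{17}$$

Thus the arrangement of a superfluid core inside a pseudogap-dominated region is not an artifact of LDA.

Two simpler formulas apply for $|z|\gg d$. They are leading terms of asymptotic expansions, for which we do not give error bounds.

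On the outer side, $V\simeq V_{\rm L}$, and the WKB solution of $H\phi=0$ is $\phi=C\,V_{\rm L}^{-1/4}\exp(-\int_{x_0}^x\sqrt{V_{\rm L}}\,dy)$. Changing the integration variable to $V_{\rm L}$ with Eq. (9), we find for $x\to\infty$

$$\int_{x_0}^x\sqrt{V_{\rm L}}\,dy-\frac23x^{3/2}\to\int_0^\infty\frac{n_{\rm L}(V)}{\sqrt V}dV=\frac{\pi^2g}{12\beta}.$$

This reproduces the constant in the exponent of Eq. (16). Hence $C=1/\sqrt{4\pi}$, independently of $g$ and $\beta$. In physical units,

$$\Delta_{\rm sc}^2(r)\simeq\frac{F}{2\pi uZ\,\kappa(r)}\exp\Big[-2\int_{r_0}^r\kappa(r')\,dr'\Big], \tag{18}$$

where $\kappa=\sqrt{V_{\rm L}}/\ell$ is the inverse correlation length in LDA. Equation (18) gives the order parameter that LDA misses, including its prefactor, in terms of LDA quantities alone.

On the inner side, inserting $\phi^2\simeq(x_0-x)/2$ into $V=\phi''/\phi$ gives

$$V\simeq-\frac1{4(x-x_0)^2}. \tag{19}$$

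## IV. Local density of states in the BCS regime

We now take $a_s<0$ and $k_{\rm F}|a_s|\ll1$. In this section, $k_{\rm F}$, $v_{\rm F}$, $\varepsilon_{\rm F}$, and the normal density of states $\rho_0=mk_{\rm F}/2\pi^2$ are evaluated at $r_0$. The static limit of Eq. (2) is the Ginzburg-Landau kernel [6],

$$-\Gamma^{-1}({\bf k},0)=\rho_0\Big[\frac zL+\xi_0^2k^2+\frac{6\xi_0^2}{v_{\rm F}^2}(\Delta^2-\Delta_{\rm c}^2)\Big],\qquad \xi_0^2=\frac{7\zeta(3)v_{\rm F}^2}{48\pi^2T^2}. \tag{20}$$

Here $1/L=-d\ln T_{\rm c}(r)/dr$ is the gradient of the local transition temperature, and $\Delta_{\rm c}^2=n_{\rm c}/Z$. Comparing with Eqs. (5) and (6), we obtain

$$\ell=(\xi_0^2L)^{1/3},\qquad g=\frac{3\gamma_0\ell}{v_{\rm F}},\qquad \gamma_0\equiv\frac{\pi T}{2k_{\rm F}^2\xi_0^2}.$$

Ordinary collisions damp the atoms at the rate $\gamma\sim(k_{\rm F}a_s)^2T^2/\varepsilon_{\rm F}$. At weak coupling, this is much larger than $\gamma_0\sim T^3/\varepsilon_{\rm F}^2$. We assume $\ell\gg\xi_0$ and $\gamma\gg\omega_{\rm tr}$. The second condition means that an atom leaving the layer does not return coherently.

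The relevant pair modes have $k\xi_0\ll1$. They relax at a rate of order $T\xi_0^2k^2\ll v_{\rm F}k$, so the atoms see a static pair field $\Delta({\bf r})$. For $|\omega|\ll T$, the LDOS then follows from the quasiclassical equations [20],

$$\begin{aligned}
{\bf v}_{\rm F}\cdot\nabla a&=\Delta-\Delta^*a^2-2\eta a,\\
-{\bf v}_{\rm F}\cdot\nabla b&=\Delta^*-\Delta b^2-2\eta b,
\end{aligned}\qquad
\frac{\rho(\omega,r)}{\rho_0}={\rm Re}\Big\langle\frac{1-ab}{1+ab}\Big\rangle. \tag{21}$$

Here $\eta=\gamma-i\omega$, and the brackets average over directions and over fluctuations.

We first consider a ballistic layer, $\gamma\ell/v_{\rm F}\ll1$. This implies $g\ll1$, so that

$$\Delta(r)=\frac{v_{\rm F}}{\sqrt3\,\ell}\,q(z/\ell).$$

This profile is the leading weak-coupling result and does not depend on the pseudogap approximation.

Take $\omega=0$ and a trajectory with outward direction cosine $c>0$. The amplitude $a$ is integrated from the core, where it is at its fixed point $a=1$, and it stays there. The amplitude $b$ is integrated from the outside, where it vanishes. This gives $b=\tanh(Q/\sqrt3c)$, where $Q=\int_{z/\ell}^\infty q(y)\,dy$. For $c<0$, the roles of $a$ and $b$ are exchanged. Therefore

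$$\frac{\rho(0,r)}{\rho_0}=\int_0^1e^{-2Q/\sqrt3c}\,dc=E_2\Big(\frac{2Q}{\sqrt3}\Big),\qquad Q=\ln\frac{F_{\rm GUE}(z/\ell)}{F_{\rm GOE}(z/\ell)^2}, \tag{22}$$

where $E_2$ is the exponential integral. The last equality is the Tracy-Widom formula [17].

This value is the minimum of the LDOS. For any real $\omega$, Eq. (21) gives $|a|\le1$ and $-v_{\rm F}c\,\partial_z|b|\le\Delta(1-|b|^2)$. Hence $|ab|\le\tanh(Q/\sqrt3c)$, and

$${\rm Re}\,\frac{1-ab}{1+ab}\ge\frac{1-|ab|}{1+|ab|}\ge e^{-2Q/\sqrt3c}.$$

Since $\rho\to\rho_0$ for $|\omega|\gg v_{\rm F}/\ell$, the LDOS has a dip at every fixed $z/\ell$. Its bottom rises monotonically from $0$ to $\rho_0$ across the layer. Tabulated values [21] give $Q=0.337$ at $z=0$, so that $\rho(0,r_0)=0.40\rho_0$.

Reference [2] places the inner boundary of the pseudogap shell where $\rho(0,r)$ is half of its value at the onset of the LDA order parameter. The outer boundary is where the dip disappears. By Eq. (22), the inner boundary is at $z=x_1\ell$, where $x_1<0$ is a pure number. The Taylor series of $q$, with $q(0)=0.367$ and $q'(0)=-0.295$ [21], gives $x_1\simeq-0.75$. The outer boundary lies at $z\gg\ell$, because the background slope $\rho_0/2\varepsilon_{\rm F}$ is negligible on the scale $v_{\rm F}/\ell$. The shell is thus wider than $|x_1|\ell$.

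To compare with LDA, we expand Eq. (21) to second order in the pair field. With $\mathcal C({\bf r},{\bf r}')=\langle\Delta({\bf r})\Delta^*({\bf r}')\rangle$,

$$\frac{\rho}{\rho_0}-1=-2\,{\rm Re}\int_0^\infty\!dt\int_0^\infty\!dt'\,e^{-2\eta(t+t')}\big\langle\mathcal C({\bf r}-{\bf v}_{\rm F}t,{\bf r}+{\bf v}_{\rm F}t')\big\rangle. \tag{23}$$

For $z>0$, LDA gives $\mathcal C=\gamma_0v_{\rm F}e^{-\kappa R}/R$ at separation $R$. This leads to the known type of fluctuation dip in a clean system [22],

$$\frac{\rho}{\rho_0}-1=-\frac{\gamma_0\lambda}{\lambda^2+\omega^2},\qquad\lambda=\gamma+\frac{v_{\rm F}\kappa}2. \tag{24}$$

A minimum exists if the largest slope of this curve, $3\sqrt3\gamma_0/8\lambda^2$, exceeds $1/2\varepsilon_{\rm F}$. At this threshold, $\lambda\gg\gamma$ and $\kappa^2=z/L\xi_0^2$. The outer boundary in LDA is therefore at

$$d_{\rm LDA}=\frac{3\sqrt3\,\pi}{8}\,\frac{T}{\varepsilon_{\rm F}}\,L. \tag{25}$$

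The inner boundary in LDA is where $\Delta_{\rm sc}\sim\gamma$. This gives $|z|\sim L(\gamma/T)^2\ll d_{\rm LDA}$, so $d_{\rm LDA}$ is also the LDA width of the shell.

The ratio $\ell/d_{\rm LDA}$ is of order $(\xi_0/\ell)^2\varepsilon_{\rm F}/T$. The shell is consequently much wider than in LDA when

$$\Big(\frac{\varepsilon_{\rm F}}{Tk_{\rm F}|a_s|}\Big)^{1/3}\ll\frac{\ell}{\xi_0}\ll\Big(\frac{\varepsilon_{\rm F}}T\Big)^{1/2}. \tag{26}$$

The left inequality restates $\gamma\gg\omega_{\rm tr}$, using $L\sim k_{\rm F}|a_s|v_{\rm F}/\omega_{\rm tr}$. The right one ensures that the layer is ballistic. The range is nonempty because $T/\varepsilon_{\rm F}$ is exponentially small in $1/k_{\rm F}|a_s|$.

In this range, the narrowing anticipated in Ref. [2] does not occur. The dip is produced by Andreev reflection from the condensate. A dip outside the core is therefore not, by itself, evidence of noncondensed pairs.

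In much larger clouds, $\gamma\ell/v_{\rm F}\gg1$ and $g$ need not be small. Equation (23) then probes only $R\ll\ell$, where $\mathcal C=\gamma_0v_{\rm F}/R+\Delta^2-\Delta_{\rm c}^2$. Within the layer, we obtain

$$\frac{\rho(\omega,r)}{\rho_0}=1-{\rm Re}\Big\{\frac{\gamma_0}{\eta}+\frac{v_{\rm F}^2}{12\ell^2\eta^2}\Big[V(x)-\frac z\ell\Big]\Big\}, \tag{27}$$

with $V$ given by Eq. (13). The LDOS again passes smoothly through $r_0$. The layer now lies inside the shell, whose width is given by Eq. (25).

## V. Density profile and local pressure

We return to arbitrary coupling. The atomic density in this theory is the BCS expression evaluated with the total gap (1). To the order of Eq. (5), it is a linear function of $z$ and $W(z)$. It is therefore analytic at $r_0$ and has no cusp.

The local pressure is obtained by integrating the density [23], so we also examine the integrated effect of the layer. Let

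$$\sigma=\phi^2+n_{\rm pg},\qquad S=\int\big[\psi_E'^2+(E-V)\psi_E^2\big]\,dw(E).$$

The Schrödinger equation gives $S'=-V'\sigma$. Since $V=x+2\sigma$, we have the exact relation

$$\int_x^\infty\sigma\,dy=S+\sigma^2. \tag{28}$$

The same relation holds in LDA, with $S=\int(dk/2\pi)\,2k^2f(k^2+V_{\rm L})$.

We evaluate both relations as $x\to-\infty$, using the expansion (19). The condensate contribution to $S$ is $\phi'^2-V\phi^2=O(1/|x|)$, and the remainder of $S$ tends to its LDA value. The difference in $\sigma^2$ is also $O(1/|x|)$. Hence

$$\int_{-\infty}^\infty(V-V_{\rm L})\,dx=0. \tag{29}$$

To this order, the layer only redistributes atoms within itself. It does not shift the pressure inferred inside the core, however strong the fluctuations are.

## VI. Summary

We have solved a self-consistent pairing-fluctuation theory at the edge of a trapped Fermi superfluid without using LDA for the pairs. Equation (13) gives the superfluid gap and the pseudogap for any fluctuation strength. The shell structure survives, while the vanishing order parameter and the density cusp do not. In the BCS regime, we obtained the LDOS across the edge, and found that the shell is wider than in LDA in the range (26).

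These results have three limitations. First, for $g\gtrsim1$ they are exact for an approximate theory. Equation (7) is of Hartree type, so it has the critical exponents of the spherical model instead of those of the XY model [11]. Second, the planar expansion requires $d\ll r_0$, which excludes temperatures immediately below $T_{\rm c}$. Third, we have evaluated the LDOS only in the BCS regime. Near unitarity, the gap profiles and the pair propagator are given by Eqs. (13) and (15), but the spectroscopic boundaries of the shell remain to be calculated from them.

## Appendix A: Construction of the solution

The functions $A_E$ are the complete, delta-normalized eigenfunctions of $H_{\rm S}=-d^2/dx^2+x$. Thus $1-\Omega=w(H_{\rm S})$.

We have $0\le1-w(E)\le Ce^{-\beta E}$ for all real $E$. By the Cauchy-Schwarz inequality, $\Omega(x,y)$ and its derivatives are $O(e^{-\beta(x+y)/2})$. The same estimate holds after a common complex shift of $x$ and $y$. Hence $\Omega_x$ is of trace class and $D$ is entire.

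Suppose that $\Omega_xv=v$. Then $\langle v|w(H_{\rm S})|v\rangle=0$, so the entire function $E\mapsto\int vA_E$ vanishes for all $E>0$. This forces $v=0$. Therefore $D>0$ on the real axis, and Eq. (12) has a unique solution. On any right half-line, $K$ obeys the same bounds as $\Omega$.

The function $K(x,y)$ is the resolvent kernel of $\Omega_x$ with its first argument at the endpoint. It follows that $(\ln D)'=K(x,x)$, and that $V=x-2\,dK(x,x)/dx$ is real analytic. Steps (i)–(iii) below are the standard ones of Refs. [12–15], written so as to allow a jump in $w$.

**(i) Eigenfunctions.** Put $J=(-\partial_x^2+V(x)+\partial_y^2-y)K$. We apply this differential operator to the first of Eqs. (12) and use $(\partial_x^2-x)\Omega=(\partial_y^2-y)\Omega$. Two integrations by parts give

$$J(x,y)=\Big[V-x+2\frac{dK(x,x)}{dx}\Big]\Omega(x,y)+\int_x^\infty J(x,s)\Omega(s,y)\,ds.$$

The bracket vanishes, so $J=0$. The same calculation with $A_E$ in place of $\Omega(\cdot,y)$ gives $H\psi_E=E\psi_E$.

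**(ii) Proof of Eq. (14).** Since $\partial_xA_E=-\partial_EA_E$, an integration by parts in $E$ gives

$$(\partial_x+\partial_y)\Omega=-\int A_E(x)A_E(y)\,dw(E).$$

Put $B=(\partial_x+\partial_y)K$ and differentiate Eq. (12). The boundary terms cancel, leaving

$$B(x,y)=-\int\psi_E(x)A_E(y)\,dw(E)+\int_x^\infty B(x,s)\Omega(s,y)\,ds.$$

The value of $(1-\Omega_x)^{-1}A_E$ at the endpoint $x$ is $\psi_E(x)$. Thus $dK(x,x)/dx=B(x,x)=-\int\psi_E^2\,dw$, which is Eq. (14). In particular, $V\ge x$.

**(iii) Proof of Eq. (15).** On $L^2(x_1,\infty)$, with $x_1$ arbitrary, let $\hat K$ have the kernel $K(x,y)\Theta(y-x)$. Equation (12) says that the kernel of $(1+\hat K)(1-\Omega_{x_1})-1$ vanishes for $y>x$. Multiplication by $1+\hat K^{T}$ on the right preserves this triangular form and makes the operator symmetric. Hence

$$(1+\hat K)(1-\Omega_{x_1})(1+\hat K^{T})=1. \tag{A1}$$

For smooth, compactly supported $v$, put $\hat v(E)=\int v\psi_E\,dx=\int A_E\,(1+\hat K^T)v\,dx$. Equation (A1) gives $\int|\hat v|^2w\,dE=\|v\|^2$. By step (i), this isometry turns $H$ into multiplication by $E$.

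Since $V\ge x$, the operator $H$ is essentially self-adjoint on these functions [24]. The isometry therefore also turns $\mathcal F(H)$ into multiplication by $\mathcal F(E)$. This proves Eq. (15). It also proves $H\ge0$, because $w=0$ for $E<0$.

**(iv) Self-consistency.** Equation (10) gives

$$dw=w_0\,\delta(E)\,dE+f(E)w(E)\,dE,\qquad w_0=w(0^+)=e^{-\pi^2g/6\beta}.$$

Equations (14) and (15) then yield $V=x+2w_0\psi_0^2+2\langle x|f(H)|x\rangle$. Thus Eq. (13) solves Eqs. (7) and (8).

**(v) Positivity and outer tail.** The bound on $K$ gives $\psi_0={\rm Ai}(x)[1+O(e^{-\beta x})]$ as $x\to+\infty$. If $\psi_0$ vanished at a point $x_1$, then $\psi_0\Theta(x-x_1)$ would have zero energy. Since $H\ge0$, it would be an eigenfunction, which cannot vanish on a half-line. Hence $\phi>0$.

The functions $\phi$ and $n_{\rm pg}=(V-x)/2-\phi^2$ are analytic because $V$ is. Equation (13) shows that $n_{\rm pg}>0$ for $g>0$. Finally,

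$$\frac{V-x}2=\int A_E^2\,dw+O(e^{-2\beta x}),\qquad\int e^{-\beta E}A_E(x)^2dE=\frac{e^{\beta^3/12-\beta x}}{\sqrt{4\pi\beta}}.$$

Since $w'=ge^{-\beta E}+O(e^{-2\beta E})$ at large $E$, Eq. (16) follows.

## Appendix B: Uniqueness

Let $\tilde V,\tilde\phi$ be any solution for which $\tilde V-x$ decays exponentially, and let $\tilde H$ be the corresponding operator. Its decaying eigenfunctions satisfy

$$\tilde\psi_E(x)=A_E(x)+\int_x^\infty G_E(x,y)\,[\tilde V(y)-y]\,\tilde\psi_E(y)\,dy, \tag{B1}$$

where $G_E=\pi[{\rm Ai}(x-E){\rm Bi}(y-E)-{\rm Bi}(x-E){\rm Ai}(y-E)]$.

Put $e_E(x)=\exp[\frac23\max(x-E,0)^{3/2}]$. The usual Airy bounds show that $e_EA_E$ and $e_E(x)G_E(x,y)/e_E(y)$ are bounded for $y\ge x$, uniformly in $E$. Iteration of Eq. (B1) then shows that $\tilde\psi_E$ is uniformly bounded on a right half-line. For two such potentials $V_1$ and $V_2$, it also gives

$$|\psi_{1,E}(x)-\psi_{2,E}(x)|\le C\int_x^\infty|V_1-V_2|\,dy, \tag{B2}$$

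with $C$ independent of $E$.

Because $\tilde V\to+\infty$ on the right, $\tilde H$ has an eigenfunction expansion in the $\tilde\psi_E$ with a scalar measure $d\varrho(E)$ [25]. Also, $\tilde\phi$ decays, so $\tilde\phi=c\,\tilde\psi_0$ for some constant $c$. Equations (7) and (8) become

$$\tilde V=x+2\int\tilde\psi_E^2\,d\tilde m(E),\qquad d\tilde m=c^2\delta(E)\,dE+f\,d\varrho. \tag{B3}$$

For $y\ge x\ge E$, we have $G_E\ge0$ and $\tilde V(y)\ge y$. Hence $\tilde\psi_E(x)\ge{\rm Ai}(1)$ for $x-1\le E\le x$. By Eq. (B3), $\tilde m([x-1,x])\le C[\tilde V(x)-x]$. Thus $\tilde m$ is finite and has an exponential tail.

Now repeat Eqs. (11) and (12) with $\tilde w(E)=1-\tilde m((E,\infty))$. The determinant $\tilde D$ is entire and tends to $1$ as $x\to+\infty$. To the right of its largest real zero, steps (i) and (ii) give a potential $V_1=x-2(\ln\tilde D)''$. This potential satisfies the first of Eqs. (B3) with the same measure $\tilde m$.

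Equation (B2) then gives $|\tilde V-V_1|\le C\int_x^\infty|\tilde V-V_1|\,dy$, so $V_1=\tilde V$ by Gronwall's inequality. A real zero of $\tilde D$ would make $V_1$ diverge, so there is none.

Consequently, Eq. (A1) holds on every right half-line. It implies $\tilde w\ge0$, and step (iii) gives $d\varrho=\tilde w\,dE$. The condition $\tilde H\ge0$ requires $\tilde w=0$ for $E<0$. Equation (B3) requires $\tilde w'=f\tilde w$ for $E>0$, and $\tilde w(\infty)=1$ by definition. Therefore $\tilde w=w$ and $c^2=w_0$.

## Appendix C: Interior of the core

Equation (A1) gives $(1-\Omega_x)^{-1}=(1+\hat K^T)(1+\hat K)$. As in Ref. [15], it follows that

$$\int_x^\infty\psi_E^2\,dy=\langle A_E|(1-\Omega_x)^{-1}|A_E\rangle.$$

Let a superscript $0$ denote $g=0$. Since $w_0\Theta\le w\le\Theta$ and inversion reverses operator inequalities,

$$\int_x^\infty(\psi_E^0)^2dy\le\int_x^\infty\psi_E^2\,dy\le\frac1{w_0}\int_x^\infty(\psi_E^0)^2dy. \tag{C1}$$

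The upper bound gives

$$\int_x^\infty\phi^2dy\le\int_x^\infty q^2dy,\qquad\int_x^\infty n_{\rm pg}\,dy\le\frac1{w_0}\int_x^\infty\langle y|f(H^0)|y\rangle\,dy. \tag{C2}$$

We use the known facts that $q>0$, $q'<0$, and $\int_x^\infty q^2dy=x^2/4+o(1)$ as $x\to-\infty$ [17,18]. For $v=q\chi$ and $s>0$,

$$\langle v|H^0+s|v\rangle=\int q^2(\chi'^2+s\chi^2)\ge q(y)^2\int_{-\infty}^y(\chi'^2+s\chi^2)\ge\sqrt s\,v(y)^2.$$

Hence $\langle y|(H^0+s)^{-1}|y\rangle\le s^{-1/2}$. Moreover,

$$f(E)\le g\ln\Big(1+\frac1{\beta E}\Big)=g\int_0^{1/\beta}\frac{ds}{E+s}.$$

It follows that $\langle y|f(H^0)|y\rangle\le2g/\sqrt\beta$. The part of the last integral in Eq. (C2) with $y>0$ is finite, by the lower bound in Eq. (C1) and Eq. (16). This proves the second of Eqs. (17).

Finally, apply $H\ge0$ to a trial function that equals $1$ on $[x+1,-1]$ and falls linearly to zero at $x$ and at $0$. With $V=x+2\phi^2+2n_{\rm pg}$, this gives

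$$\int_x^\infty(\phi^2+n_{\rm pg})\,dy\ge\frac{x^2}4-O(|x|).$$

Together with Eq. (C2), this proves the first of Eqs. (17).
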